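\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:six}}
\newtheorem*{theoremB}{Theorem \ref{thm:curv}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic pnmc submanifolds]{On the mean curvature of biharmonic pnmc submanifolds in $\mathbb S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a biharmonic submanifold of a sphere with parallel normalized mean curvature vector (a pnmc submanifold) has constant mean curvature if its shape operator $A_H$ has at most six distinct eigenvalues. This settles the Balmu\c s--Montaldo--Oniciuc conjecture for pnmc submanifolds of dimension at most six and any codimension. We also classify the biharmonic pnmc submanifolds with non-negative sectional curvature, in all dimensions and codimensions. Both results are local.
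\end{abstract}

\maketitle

\section{Introduction}

\textit{Biharmonic maps}, which go back to Eells and Sampson \cite{ES}, are the critical points of
$$
E_2(\varphi)=\frac12\int|\tau(\varphi)|^2\,v_g,
$$
where $\tau(\varphi)$ is the tension field. Their equation was found by Jiang \cite{J}. For a submanifold $\varphi:\Sigma^m\to\Sp^n$ of the unit sphere, with mean curvature vector field $H$, it reads $\Delta H+mH=0$, where $\Delta$ is the trace of the second covariant derivative in $\varphi^{-1}T\Sp^n$.

The basic non-minimal solutions are the minimal submanifolds of a hypersphere of radius $1/\sqrt2$ and certain products of such submanifolds (see \cite{CMO}). In 2008, Balmu\c s, Montaldo and Oniciuc \cite{BMO1} conjectured that every biharmonic submanifold of a sphere has constant mean curvature. For hypersurfaces, this has been confirmed up to dimension five (see Fu, Hong and Zhan \cite{FHZ} and the references there) and when there are at most three distinct principal curvatures (see Fu \cite{Fu}). Fu, Hong and Yang \cite{FHY1} showed that a counterexample must have $|H|^2<4(m-1)/(m(m+8))$.

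In higher codimension, the counterparts of hypersurfaces are the \textit{pnmc submanifolds}, for which $H$ has no zeros and $H/|H|$ is parallel in the normal bundle. For them the conjecture says that $H$ itself is parallel, i.e.\ that they are \textit{pmc submanifolds}. This was proved in \cite{BMO2} for surfaces and for submanifolds with at most two distinct principal curvatures. Using a Simons type formula, Fetcu, Loubeau and Oniciuc \cite{FLO} obtained it for compact submanifolds with non-negative sectional curvature and $m\le10$, assuming only the tangential part of the biharmonic equation. Recently, Fu, Hong and Yang \cite{FHY2} ruled out biharmonic pnmc submanifolds in space forms of non-positive curvature. Their argument needs that sign of the curvature.

We prove the following two theorems. Neither assumes completeness, and the codimension is arbitrary.

\begin{theoremA}
Let $\Sigma^m$ be a biharmonic pnmc submanifold in $\Sp^n$ such that $A_H$ has at most six distinct eigenvalues at each point. Then $\Sigma^m$ is pmc. In particular, this holds whenever $m\le6$.
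\end{theoremA}

\begin{theoremB}
Let $\Sigma^m$ be a biharmonic pnmc submanifold in $\Sp^n$ with non-negative sectional curvature. Then, locally, either
\begin{enumerate}
\item $\Sigma^m$ is minimal in a hypersphere of radius $1/\sqrt2$; or
\item $\Sigma^m=\Sigma_1^{m_1}\times\Sigma_2^{m_2}$, with $m_1\ne m_2$, where the factors are minimal in spheres of radius $1/\sqrt2$ lying in orthogonal subspaces.
\end{enumerate}
\end{theoremB}

If $|H|$ is not constant, its gradient lines solve an overdetermined system of ordinary differential equations. This reduction is due to \cite{FHZ,FHY2}. We show that the level sets of $|H|$ have an isoparametric structure (compare \cite{BSV} for Euclidean hypersurfaces). We then complexify the system and study the poles of $|H|$ by means of valuations. Pole estimates were also used, in a different way, for Euclidean surfaces in \cite{X}.

We do not settle the conjecture for all pnmc submanifolds. The remaining case is that in which the level sets have an irreducible component of rank at least three, in the sense of Section \ref{s3}.

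\section{Preliminaries}

All submanifolds are connected. Let $\varphi:\Sigma^m\to\Sp^n\subset\R^{n+1}$ be pnmc, and put
$$
\xi=H/|H|,\qquad A=A_\xi,\qquad 2u=\trace A=m|H|,\qquad q=|A|^2 .
$$
Then $A$ is a Codazzi tensor that commutes with all shape operators. By \cite{BMO2}, $\Sigma^m$ is biharmonic if and only if
\begin{equation}\label{bih}
\Delta u=(q-m)u,\qquad A\grad u=-u\grad u,\qquad \trace(AA_U)=0
\end{equation}
for every normal vector $U\perp\xi$.

Let $S$ be a Codazzi tensor with constant eigenvalues $z_i$ and orthonormal eigenvectors $v_i$. Its eigendistributions are autoparallel. If $z_i\ne z_j$, the sectional curvature of $v_i\wedge v_j$ is given by Cartan's formula (see \cite{N})
\begin{equation}\label{cartan}
K_{ij}=2\sum_{z_k\ne z_i,z_j}\frac{\ip{(\nabla_{v_k}S)v_i}{v_j}^2}{(z_i-z_k)(z_j-z_k)}.
\end{equation}

\begin{theorem}[\cite{OW}, {\cite[Chapter 4]{BCO}}]\label{OW}
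Let $N$ be a full, locally irreducible Euclidean submanifold contained in a sphere. Suppose that the shape operator of some parallel normal field has constant eigenvalues, not all equal. Then $N$ has constant principal curvatures. In particular, its mean curvature vector is parallel, and the shape operator of every parallel normal field has constant eigenvalues.
\end{theorem}

We also need three facts about valuations. These are written multiplicatively and are trivial on $\C$. Let $K$ be the function field of an irreducible complex variety $X$, and let $f_1,\dots,f_l\in K^*$.

\smallskip
(V1) The vectors $(\log|f_i|)_i$ given by the real valuations of $K$ form a balanced rational polyhedral fan, the \textit{tropical fan}. It has pure dimension equal to the transcendence degree of $\C(f_1,\dots,f_l)$. It is also the set of limits of $R_k^{-1}(\log|f_i(p_k)|)_i$, where $R_k\to\infty$, the points $p_k$ lie in any given dense Zariski open subset of $X$, and the usual modulus is taken (see \cite{Be,BG,MS}).

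(V2) If the restriction of a $C^1$ function to this fan has a local maximum at $p$, then its differential at $p$ vanishes on every cone containing $p$. Indeed, a linear function that is non-positive on a balanced fan vanishes on it.

(V3) Suppose that $f_1,\dots,f_l$ is a transcendence basis, and that the values $|f_i|$ are multiplicatively independent for a valuation of any rank. Then the residue field is $\C$, and every $\C$-derivation satisfies $|g'|\le D|g|$, with $D=\max|f_i'/f_i|$. This holds on algebraic extensions as well. To see it, embed the field in a field of Hahn series, on which the derivations $f_i\,\partial/\partial f_i$ act diagonally.

\smallskip
The bracket $\ip{\cdot}{\cdot}$ is always extended complex bilinearly.

\begin{lemma}\label{real}
Let $\nu_i$ be real vectors and let $\tau>0$. If a complex vector $g$ satisfies $\sum\nu_i/\ip{g}{\nu_i}=\tau g$, then $g$ is real.
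\end{lemma}

\begin{proof}
Let $b$ be the imaginary part of $g$. Pairing the imaginary part of the equation with $b$ gives $-\sum\ip{b}{\nu_i}^2/|\ip{g}{\nu_i}|^2=\tau|b|^2$.
\end{proof}

\section{The level sets of the mean curvature}\label{s3}

Given real vectors $\nu_1,\dots,\nu_{m-1}$ and curves $x(t)$, $y(t)$, put
$$
\ell_i=\ip{x}{\nu_i},\quad a_i=\frac{\ell_i'}{\ell_i},\quad \lambda_i=-\frac{\ip{y}{\nu_i}}{\ell_i},\quad \Phi=\sum\frac{\nu_i}{\ell_i},\quad Qv=\sum\frac{\ip{v}{\nu_i}}{\ell_i^2}\,\nu_i,
$$
\begin{equation}\label{traces}
T=\sum a_i,\qquad 3u=\sum\lambda_i,\qquad q=u^2+\sum\lambda_i^2 .
\end{equation}
We shall study the system
\begin{align}
&y'=ux',\qquad x''+Tx'+mx-\Phi=2uy,\label{E1}\\
&Qy=qy+3u'x'+u(x''+Tx')-2ux,\label{E2}\\
&u''+Tu'=(q-m)u.\label{E3}
\end{align}

In this section $\Sigma^m$ is biharmonic and pnmc, and $u$ is not constant, so that $m\geq2$. We work on an open set where $\grad u\neq0$, and we shrink it whenever necessary. By \cite[Lemma 3.1]{FHY2}, the eigenvalue $-u$ of $A$ is simple, and $e=\grad u/|\grad u|$ is a geodesic field and an eigenvector of every shape operator. So we can write $\Sigma^m$ as the product of an interval and a level set $N$, with $e=\partial_t$ and $u=u(t)$.

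The derivatives of $\varphi$, $e$ and $\xi$ along a level set are tangent to it. The statement for $e$ shows that the tangent spaces of the level sets, as subspaces of $\R^{n+1}$, are constant along the $t$-lines. Hence $x(t)=\varphi(t,\cdot)$ and $y(t)=\xi(t,\cdot)$ are parallel normal fields of $N\subset\R^{n+1}$. Let $W$ be their span, as $t$ varies. The shape operators $S_Z$ of $N$, for $Z\in W$, commute. At $p\in N$, choose a common orthonormal eigenbasis $v_i$ and put $\nu_i=-\sigma(v_i,v_i)$, where $\sigma$ is the second fundamental form of $N$ in $\R^{n+1}$.

\begin{lemma}
Equations \eqref{traces}--\eqref{E3} hold in the normal space of $N$ at $p$. Moreover $\ell_i(0)=1$, and the eigenvalues of $A$ are $-u$ and the $\lambda_i$.
\end{lemma}

\begin{proof}
We have $d\varphi(v_i)=\ell_iv_i$ and $d\xi(v_i)=\ip{y}{\nu_i}v_i$. This gives the eigenvalues and \eqref{traces}. The equation $Ae=-ue$ gives $y'=ux'$, and \eqref{E3} is the first equation of \eqref{bih}.

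Let $U$ be normal to $N$ and orthogonal to $x(t)$ and $x'(t)$. The diagonal entries of $A_U$ are $\ip{x''}{U}$ and $-\ip{\nu_i}{U}/\ell_i$. The identities $\trace A_U=2u\ip{y}{U}$ and $\trace(AA_U)=q\ip{y}{U}$ are therefore the $U$-components of \eqref{E1} and \eqref{E2}. The components along $x$ and $x'$ follow from \eqref{traces} and $\lambda_i'=-a_i(\lambda_i+u)$.
\end{proof}

\begin{lemma}\label{const}
The operators $S_{x(t)}$ have constant eigenvalues on $N$.
\end{lemma}

\begin{proof}
Project the equations to $W$, so that $x$ and $y$ do not depend on $p$. They are analytic in $t$, by \eqref{E1}. Fix $p_0\in N$. The components of $x,x',y$, together with $1/u$, $1/u'$ and the functions $1/\ell_i(\cdot,p_0)$, generate a complex domain that is closed under $d/dt$. After inverting one more element, we obtain a regular ring $\mathcal R$ with the same property. We claim that each $\ell_i=\ell_i(\cdot,p)$ is a unit of $\mathcal R$.

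If not, some $\ell_i$ vanishes on a prime divisor, with local equation $\pi$. Let $\mathcal S$ be the set of indices for which the order of vanishing takes its maximal value $k$. The projection $\tilde x$ of $x$ to the span of the corresponding $\nu_i$ vanishes to order $k$, and $\ip{\Phi}{\tilde x}=\#\mathcal S+O(\pi)$. Thus $\Phi$ has a pole of order $k$. By \eqref{E1}, $\Phi-Tx'$ is regular, while $T$ has at most a simple pole. Hence $k=1$, $T$ does have a pole, and $\pi'$ does not vanish on the divisor.

Taking residues at a generic point of the divisor, we get $\sum_{\mathcal S}\nu_i/\ip{x'}{\nu_i}=(\#\mathcal S)\,x'$. So $x'$ is real there, by Lemma \ref{real}. By \eqref{E3}, $q$ has at most a simple pole, and then \eqref{E2} gives
$$
\sum_{\mathcal S}\ip{y}{\nu_i}\,\nu_i/\ip{x'}{\nu_i}^2=0 .
$$
The weights are positive, so $\ip{y}{\nu_i}=0$ on the divisor for $i\in\mathcal S$. Then all the $\lambda_i$, and $q$, are regular. Now \eqref{E3} makes $Tu'$ regular, which is a contradiction.

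The group $\mathcal R^*/\C^*$ is countable and $\ell_i(0,p)=1$. By continuity, the functions $\ell_i$ do not depend on $p$.
\end{proof}

Write $N$ as an extrinsic product of locally irreducible factors. Each of them lies in a sphere. By Lemma \ref{const} and Theorem \ref{OW}, each factor is of one of two kinds: either all the $S_{x(t)}$ are scalar on it, or it has constant principal curvatures.

On a factor of the second kind, let $E_\alpha$ be the common eigendistributions of the shape operators of all its parallel normal fields. Take the $v_i$ in these distributions, and replace each $\nu_i$ by the average $\nu_\alpha$ over its $E_\alpha$. This does not affect the system.

Since $E_\alpha$ is autoparallel and $\sigma(E_\alpha,E_\beta)=0$ for $\beta\neq\alpha$, the Codazzi equation shows that $\nu_\alpha$ is parallel along $E_\alpha^\perp$. The mean curvature vector is parallel, so each $\nu_\alpha$ is parallel. The $\nu_\alpha$ are distinct points of the affine hyperplane $\ip{\cdot}{x(0)}=1$.

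For a parallel normal field $Z$, and $v_i\in E_\alpha$, $v_j\in E_\beta$, $v_k\in E_\gamma$ with distinct $\alpha,\beta,\gamma$, the expression
$$
\ip{(\nabla_{v_k}S_Z)v_i}{v_j}=\ip{Z}{\nu_\beta-\nu_\alpha}\ip{\nabla_{v_k}v_i}{v_j}
$$
is symmetric in $i,j,k$. If it is non-zero for some choice, we call the triple $\nu_\alpha,\nu_\beta,\nu_\gamma$ \textit{linked}. The symmetry forces a linked triple to be collinear. By the Gauss equation, $\ip{\nu_\alpha}{\nu_\beta}$ is the average of the curvatures $K_{ij}$ of $N$. Formula \eqref{cartan}, with $Z$ generic, then gives the following.

\begin{lemma}\label{link}
For $\alpha\ne\beta$, the number $\ip{\nu_\alpha}{\nu_\beta}$ is a sum with one term for each $\nu_\gamma$ linked with $\nu_\alpha$ and $\nu_\beta$. The term is negative if $\nu_\gamma$ lies between them, and positive otherwise.
\end{lemma}

We now divide the $\nu_i$ into mutually orthogonal \textit{components}. Each factor of the first kind is one component. In a factor of the second kind, we join two vectors when they are not orthogonal and take the connected components. The \textit{rank} of a component is the dimension of the span of its projection to $W$. Since $y'=ux'$, the space $W$ is spanned by $y(0)$ and the $x(t)$. Hence a component of the first kind has rank at most two.

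\section{A rigidity theorem for the reduced system}

This section is devoted to the proof of the following result.

\begin{theorem}\label{alg}
Suppose that the non-zero real vectors $\nu_i$ fall into mutually orthogonal blocks, each spanning a space of dimension at most two. Then $u$ is constant for every solution of \eqref{traces}--\eqref{E3}.
\end{theorem}

Put $r_j=1/\ell_j$, $G_{jk}=\ip{\nu_j}{\nu_k}r_jr_k$, $z=u'/u$ and $\tilde q=q+2u^2$. Pairing \eqref{E1} and \eqref{E2} with $r_j\nu_j$, we get
\begin{align}
&r_j'=-a_jr_j,\qquad \lambda_j'=-a_j(\lambda_j+u),\label{S1}\\
&a_j'+a_j^2+Ta_j+m+2u\lambda_j=\textstyle\sum_kG_{jk},\label{S2}\\
&\tilde q\lambda_j-3u'a_j+(m+2)u=\textstyle\sum_kG_{jk}(\lambda_k+u).\label{S3}
\end{align}
We allow complex solutions, and we allow some of the $r_j$ to vanish. For a set of indices $I$, with complement $J$, let $X_I$ be the set of complex points $(r,a,\lambda)$ such that:
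\begin{itemize}
\item $r_j=0$ for $j\in J$ (these indices are called \textit{free});
\item the coordinates with $i\in I$ come from vectors $x,x',y$ as in Section \ref{s3};
\item the solution of \eqref{S1}--\eqref{S2} through the point satisfies \eqref{S3} and \eqref{E3}.
\end{itemize}
The set $X_I$ is locally closed in the Zariski topology and invariant under the flow. Its boundary lies in the union of the $X_{I'}$ with $I'\subsetneq I$. On $X_I$, equations \eqref{E1} and \eqref{E2} hold separately in the span of each block of $I$.

We prove by induction on $\#I$ that \textit{$u$ takes finitely many values on $X_I$}. This implies the theorem. Suppose that it fails for $I$ and holds for all its proper subsets.

If some solution has non-constant $u$, let $X\subset X_I$ be its Zariski closure. Otherwise, let $X$ be an irreducible component of $X_I$ on which $u$ is not constant. In this second case $J=\emptyset$. Indeed, for a solution with $u$ a non-zero constant we have $q=m$, so a free $\lambda_j$ is constant, by \eqref{S3}. Then either $\lambda_j=-u$ or $a_j=0$, which give $u^2=1$ and $u^2=m^2/4$, respectively.

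Let $K=\C(X)$, with the derivation given by the flow, and let $F=\C(u,\ell_i:i\in I)$.

\subsection{Blow-up limits}

\begin{lemma}\label{flat}
Every holomorphic solution of \eqref{traces} and
\begin{gather*}
\lambda_j'=-a_j(\lambda_j+u),\qquad a_j'+a_j^2+Ta_j+2u\lambda_j=0,\\
\tilde q\lambda_j=3u'a_j,\qquad u''+Tu'=qu
\end{gather*}
has $u\equiv0$.
\end{lemma}

\begin{proof}
Assume that $u\not\equiv0$. Summing the third equation over $j$ gives $\tilde qu=Tu'$, and so $u''=-2u^3$. Thus $a_j=k\lambda_j$, with $k=\tilde q/(3u')$. From $3u'=-\sum a_j(\lambda_j+u)=-k\tilde q$ we get $k^2=-1$.

The function $u$ is elliptic or rational and has a pole. We place it at $t=0$, so that $ku\sim\pm1/t$ and $t\sum a_j=3tku\to\pm3$. If $a_j\not\equiv0$, then $f=1/a_j$ satisfies $f'=1+kuf$. With the upper sign, $f\sim t\log t$, so $ta_j\to0$. With the lower sign, $ta_j$ tends to $2$ or to $0$. In both cases we have a contradiction.
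\end{proof}

At points of $X_I$ with $u\ne0$, put
$$
\rho=\max(1,|r_i|),\qquad \mathcal D=\max(\rho,|a_j|,|z|,|u\lambda_j|^{1/2}).
$$
For free $j$, we write $\ell_j=\exp\int a_j\,dt$.

\begin{lemma}\label{zoom}
Let $p_k\in X_I$ satisfy $\mathcal D(p_k)/\rho(p_k)\to\infty$, and rescale time by $\mathcal D(p_k)$. Along a subsequence, the functions $\ell_j/\ell_j(0)$ and $u/u(0)$ converge to affine functions of a parameter $s$, not all constant. Here $ds=dt/w$, where $w$ is the product of the limits of the $\ell_j/\ell_j(0)$. The convergence holds along generic paths in the $s$-plane, and the limit of $\mathcal D/\mathcal D(p_k)$ tends to zero as $s\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $|\lambda_1|$ is the largest of the $|\lambda_j|$ at $p_k$. Put $\mu=u\lambda_1$, $\kappa_j=\lambda_j/\lambda_1$ and $v=u/\lambda_1=\frac13\sum\kappa_j$, so that $u^2=\mu v$. Equation \eqref{S3} with $j=1$ expresses $\tilde q$ as a polynomial in $r,a,z,\kappa$. Hence $r,a,z,\mu,\kappa$ satisfy a closed polynomial system. After rescaling, the initial values are bounded. So the solutions subconverge to a solution of the system in which $G$ and the terms containing $m$ are dropped. The convergence holds along any path on which the limit continues.

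By Lemma \ref{flat}, $\mu v\equiv0$ in the limit. We also have $\tilde q=3zva_1$ and $v\tilde q=\mu(3v^2+\sum\kappa_j^2)$, and therefore $\tilde q\equiv0$. Normalize $\ell_j(0)=1$ and let $U=\exp\int z\,dt$. The limit equations say that $U$ is affine in $s$ and that
$$
\mu\kappa_j=c_jU/\ell_j,\qquad \sum c_j/\ell_j=0,\qquad d^2\ell_j/ds^2=-2c_jUw^2,
$$
with constants $c_j$.

Suppose that some $c_j\neq0$, and choose $\zeta$ with $\zeta_{ss}=-2Uw^2$. If $c_j\ne0$, then $\ell_j=c_j(\zeta+l_j)$, with $l_j$ affine in $s$. The other $\ell_j$ are affine. The relation $\sum(\zeta+l_j)^{-1}=0$ shows that $\zeta$ is algebraic in $s$. It is $O(s)$, by the Gauss--Lucas theorem, so $\zeta_{ss}\to0$ as $s\to\infty$. On the other hand, no $\zeta+l_j$ tends to zero. Indeed, all those that did would have the same $l_j$, and their terms in the relation could not cancel. Thus $Uw^2$ stays away from zero, a contradiction.

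So $\mu\equiv0$ and all the $\ell_j$ are affine. They and $U$ are not all constant, by the choice of scale. Finally, $a_j=(w\ell_j)^{-1}d\ell_j/ds$ and $z=(wU)^{-1}dU/ds$ tend to zero. The $\kappa_j$ are ratios of solutions of a linear system, so they continue along generic paths.
\end{proof}

Let $\mathcal T$ be the tropical fan of the functions $u$ and $r_i$, $i\in I$. Its coordinates are $\omega=\log|u|$ and $\omega_i=\log|r_i|$. Put $\omega_*=\max(0,\omega_i)$.

\begin{lemma}\label{bounds}
There is $M\geq1$ such that, on $\mathcal T\cap\{\omega>0\}$, we have $\omega\le\omega_*$ and $\omega_i\ge-M\omega_*$. In particular, $I\neq\emptyset$.
\end{lemma}

\begin{proof}
By induction, a non-zero polynomial in $u$ vanishes on the boundary of $X_I$. The Nullstellensatz then gives $|\ell_i|\le C\mathcal D^M$ wherever $|u|\geq C$.

Fix a large number $l$. Given $p\in X$, put
$$
\Theta(p')=\max\big(1,\ |u(p)/u(p')|,\ |\ell_i(p)/\ell_i(p')|\big).
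$$
Choose $p'\in X_I$ at which $\Theta^l\mathcal D$ is at most twice its infimum. Then $\mathcal D(p')\le C_l\,\rho(p')$, with $C_l$ independent of $p$. Otherwise, Lemma \ref{zoom} would let us decrease $\mathcal D$ by an arbitrarily large factor, while $\Theta$ increases by a bounded factor.

Put $B=(2\mathcal D(p))^{1/l}$. Then $\Theta(p')\le B$ and $\rho(p')\le B\rho(p)$. Since $|u|\le m\mathcal D$, we get $|u(p)|\le C_l'B^2\rho(p)$. If $|u(p)|\geq CB$, we also get $|\ell_i(p)|\le C_l'B(B\rho(p))^M$. Now take logarithmic limits, as in (V1), and then let $l\to\infty$.
\end{proof}

\begin{lemma}\label{fibre}
Either $K$ is algebraic over $F$, or all the free indices have the same pair $(a_j,\lambda_j)=(a,\lambda)$, the element $a$ is transcendental over $F$, and $K$ is algebraic over $F(a)$.
\end{lemma}

\begin{proof}
Suppose first that two free indices have different pairs. Differentiating \eqref{S3} for a free index, we get
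$$
(\tilde q'+6uu')\lambda_j+\big((m+2-\tilde q)u-3u''+3Tu'\big)a_j+(4m+2)u'=0 .
$$
This affine equation in $(a_j,\lambda_j)$ shares two solutions with \eqref{S3}. So it equals \eqref{S3} multiplied by $cz$, where $c=(4m+2)/(m+2)\in(2,4)$. Together with \eqref{E3}, this gives
$$
\tilde q'+6uu'=cz\tilde q,\qquad 6u''=3czu'+(2\tilde q-6u^2-2m+2)u .
$$
Integrating, we find that $\tilde q$ and $u'^2$ are linear combinations of $1,u^2,u^4,u^c,u^{c+2}$. Hence $z$ and $T$ are algebraic over $\C(u)$.

If $K$ were transcendental over $F$, we could let $\mathcal D\to\infty$ with $u$ and the $\ell_i$ fixed and generic. The limit in Lemma \ref{zoom} would have $z=T=0$. Then $w$ and all the affine functions would be constant, a contradiction.

Now suppose that all the free pairs agree, or that there are none. If $K$ is transcendental over $F(a_j:j\in J)$, we let $\mathcal D\to\infty$ with the generators of this field fixed and generic. Lemma \ref{zoom} shows that the Zariski closure of the image of $(u,\ell_i)$ contains a line through its generic point.

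Let $p_k$ be generic points that approximate a point of $\mathcal T$ with $\omega>0$. On a suitable ray of the line through $p_k$, the functions $|u|$ and $|\ell_i|$ decrease at most by a factor depending only on $m$, while their maximum tends to infinity. Stop when this maximum equals $\rho(p_k)^{M+1}$. A logarithmic limit of the resulting points contradicts Lemma \ref{bounds}.
\end{proof}

\subsection{The choice of a valuation}
Subdivide $\mathcal T$ by the hyperplanes $\omega=0$ and $\omega_i=\omega_j$.

\begin{lemma}\label{cone}
There is a maximal cone of $\mathcal T$, with $\omega>0$ in its interior, on which
$$
\omega=\sum\theta_i\omega_i=\sum e_i\omega_i .
$$
Here the constants satisfy $\theta_i\ge0$, $\sum\theta_i\le1$ and $e_i>0$, and $e_i\ge e_j$ whenever $\omega_i\ge\omega_j$ on the cone.
\end{lemma}

\begin{proof}
For $P\geq2$, let $L$ be the $P$-norm of the vector $(\max(\omega_i,0))_i$. For small $b>0$, consider $(\omega-b\sum\omega_i)/L$ on $\mathcal T\cap\{\omega>0\}$. By Lemma \ref{bounds}, the slice $\omega_*=1$ of this set is bounded, and the function is at most $bmM$ on its boundary $\omega=0$. So it attains a positive maximum $c\le1+bmM$ at a point with $\omega>0$.

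Apply (V2) to $\omega-b\sum\omega_i-cL$ at that point. We get a maximal cone on which $\omega=\sum e_i\omega_i$, with
$$
e_i=b+c\,\big(\max(\omega_i,0)/L\big)^{P-1}
$$
evaluated at the maximum point. By H\"older's inequality, $\sum e_i\le bm+cm^{1/P}$. Let $b\to0$ and $P\to\infty$. One cone occurs infinitely often, and we take for $\theta$ a limit of its weights.
\end{proof}

Fix a valuation of $F$ given by an interior point of this cone that satisfies no rational linear relations other than those of the cone. Then $|u|>1$, and (V3) applies to a transcendence basis chosen among the $\ell_i$.

\begin{proposition}\label{main}
Extend this valuation to an algebraic extension of $K$, allowing higher rank. Assume that the residue field is $\C$ and that $D=\max_{g\ne0}|g'/g|$ exists. Then:
\begin{enumerate}
\item $|u|\le D$, and $|a_j|\le D$, $|u\lambda_j|\le D^2$ for all $j\in J$;
\item $|a_i|<D$ for all $i\in I$;
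\item if the free $a_j$ are all equal to $a$, and $|a|=D$, then $a'/a^2$ has residue $-(\#J+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $f=o(g)$ for $|f|<|g|$ and $f=O(g)$ for $|f|\le|g|$. In a block, either all the $|\ell_i|$ equal $|x|$, or the block is \textit{split}. In the latter case there are real orthonormal coordinates with $|x_1|<|x_2|$, such that $|\ell_i|=|x_1|$ for the $\nu_i$ on the first axis and $|\ell_i|=|x_2|$ for the others.

\smallskip
\noindent\textbf{Step I: proof of (1).} Put $D_1=\max(1,D)$ and $R=\max_J(|a_j|,|u\lambda_j|^{1/2})$. Suppose that $R>D_1$. Then $|q|\le D_1R$, by \eqref{E3}, and \eqref{S2} gives $a_j(a_j+T)+2u\lambda_j=o(R^2)$ for free $j$.

We claim that $u\lambda_j=o(R^2)$. If $|u|^2>D_1R$, this follows from \eqref{S3}. Otherwise $|u|<R$, and $(u\lambda_j)'=(z-a_j)u\lambda_j-u^2a_j$ gives $a_ju\lambda_j=o(R^3)$, which also implies the claim. So all the $a_j$ of size $R$ equal $-T+o(R)$. This is incompatible with $T=\sum a_j$. Hence $R\le D_1$, $|T|\le D_1$ and $|q|\le D_1^2$.

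Next, a block with $\max|r_i|>D_1$ and $\max|r_i|\ge|u|$ is not split. If it were, \eqref{E1} would give $|uy_1|=|x_1|^{-1}$ and $|uy_2|\le\max(|x_2|^{-1},D_1^2|x_2|)$. The first component of $uQy$ would then have size $|x_1|^{-3}$, and every other term of \eqref{E2}, multiplied by $u$, would be smaller.

Suppose that $|u|>D_1$. For free indices, and for blocks with $\max|r_i|<|u|$, \eqref{S2} gives $\lambda_j=o(u)$. In any other block $|x|<1/D_1$. Pairing \eqref{E1} and \eqref{E2} with $x$, we get $|u\ip{x}{y}|=1$ and
$$
\textstyle\sum\lambda_i=-\ip{Qy}{x}=-q\ip{x}{y}+o(u)=o(u).
$$
This contradicts $\sum\lambda_j=3u$. So $1<|u|\le D$.

\smallskip
\noindent\textbf{Step II: exponents.} Choose $\delta$ with $|\delta|=D$, and let $\chi(g)$ be the residue of $g'/(g\delta)$. Since the residue field is $\C$, $\chi(g)$ depends only on $|g|$, and it is additive on products. Multiplying $\delta$ by a constant, we arrange that $\chi(\delta)=-\varepsilon$, with $\varepsilon\in\{0,1\}$. Let $\alpha_j$ be the residue of $a_j/\delta$, and put $\tau=\sum\alpha_j$ and $s=-\chi(u)$. By \eqref{E3}, the residue of $q/\delta^2$ is
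$$
\hat q=s(s+\varepsilon-\tau).
$$
The vector $(\chi(u),\chi(r_i))$ satisfies the rational linear relations of our cone, and so
\begin{equation}\label{rel}
s=\sum_I\theta_i\alpha_i=\sum_Ie_i\alpha_i .
\end{equation}

Call an index \textit{deep}, \textit{inner} or \textit{outer} according as $|r_j|>D$, $|r_j|=D$ or $|r_j|<D$. Inner indices have $\alpha_i=\varepsilon$. By Step I, a block with a deep index is not split, so all its indices are deep. For the other indices, $|u\lambda_j|\le D^2$, and $G_{jk}=o(D^2)$ whenever $j$ or $k$ is outer.

Consider a deep block with $k$ indices, and let $\alpha$ be their common exponent. Pairing \eqref{E1} with $x$ and $x'$, we get
$$
2u\ip{x}{y}=-k+o(1),\qquad \ip{y}{y}'=2u\ip{x'}{y}=-k\alpha\delta+o(D).
$$
Differentiating the first relation shows that $\alpha=s$. Now pair \eqref{E2} with $x$, and then \eqref{E1} with $y$, using $\ip{x''}{y}=\ip{x'}{y}'-u\ip{x'}{x'}$. We obtain, for this block,
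\begin{equation}\label{deep}
2u\sum\lambda_i=k\hat q\delta^2+o(D^2),\qquad 2u^2\ip{y}{y}=ks(\varepsilon-\tau)\delta^2+o(D^2).
\end{equation}

\smallskip
\noindent\textbf{Step III: the case $|u|=D$.} Here $s=\varepsilon$. In a deep block $|\ip{y}{y}|\le1$, by \eqref{deep}. Its derivative is then $o(D)$, so $s=0$. For an inner index, $|\ip{y}{\nu_i}|\le1$, while its derivative $u\ell_i'$ has size $D$ if $\varepsilon=1$.

Thus, if $\varepsilon=1$, all indices are outer. The residues of $a_j/\delta$ and $\lambda_j/\delta$, divided by $t$, then contradict Lemma \ref{flat}.

If $\varepsilon=0$, the deep and inner exponents vanish. For outer $j$, \eqref{S3} gives $\lambda_j=o(D)$, and then \eqref{S1} gives $\alpha_j=0$. So all the $\alpha_j$ vanish, and (2) and (3) hold. From now on, $|u|<D$.

\smallskip
\noindent\textbf{Step IV: outer indices.} Suppose that $|u\lambda_j|=D^2$ for some outer $j$. Then $\hat q=0$, by \eqref{S3}. So the sum of the deep $u\lambda_i$ is $o(D^2)$, by \eqref{deep}.

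The same holds for the sum of the inner ones. Indeed, \eqref{S3} shows that $\sum_{\rm inner}u\lambda_kr_k\nu_k=o(D^3)$. It suffices to pair this with the projection of $x$ to the span of the inner $\nu_k$.

Since $u\sum\lambda_j=3u^2=o(D^2)$, the outer $u\lambda_j$ of size $D^2$ must cancel. However, each of them has $\chi(\lambda_j)=-\alpha_j$ by \eqref{S1}, and so $\alpha_j=2\varepsilon-s$. By \eqref{S2}, they all have the same leading term, a contradiction.

Now \eqref{S2} gives $\alpha_j\in\{0,\beta\}$ for outer $j$, where $\beta=\varepsilon-\tau$. Let $k_0$, $k_1$, $k_2$ be the numbers of deep indices, of inner indices, and of outer indices with $\alpha_j\ne0$. Let $\vartheta_0,\vartheta_1,\vartheta_2$ be the corresponding sums of the $\theta_i$, $i\in I$. We have $\vartheta_0+\vartheta_1<1$, since otherwise Lemma \ref{cone} would give $|u|\ge D$. Also,
\begin{equation}\label{count}
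(1+k_2)\beta=(1-k_1)\varepsilon-k_0s,\qquad s=\vartheta_0s+\vartheta_1\varepsilon+\vartheta_2\beta .
\end{equation}
If $\varepsilon=0$, these equations force $s=\beta=0$, and all the exponents vanish. So assume that $\varepsilon=1$. If $\alpha_i=0$ for all $i\in I$, then $s=k_1=0$ and $\beta=1/(1+k_2)$, which gives (2) and (3). It remains to reach a contradiction when $\alpha_i\neq0$ for some $i\in I$.

\smallskip
\noindent\textbf{Step V: $0<s<1$ and there are no deep indices.} Suppose that $k_0s\ne0$. If $\beta\ne0$, then \eqref{deep} gives $|\ip{y}{y}|>1$ and $\chi(\ip{y}{y})=2s-2$ in a deep block. As $|\ip{y}{y}'|\le D$, we get $s=1$. Then $\beta\le0$, and \eqref{count} gives $1\le\vartheta_0+\vartheta_1$, which is false. If $\beta=0$, then $(1-\vartheta_0)s=\vartheta_1$. This forces $s>0$ and $k_1\geq1$, contradicting $k_0s=1-k_1$.

So $k_0s=0$, $\beta=(1-k_1)/(1+k_2)$ and $\tau=k_1+k_2\beta>0$. If $k_1=0$, then $\beta>0$, and $s>0$ by \eqref{rel}. If $k_1\ge1$, then $\beta\le0$. In this case, let $e_*$ be the least of the inner weights $e_i$. It is at least as large as every outer weight, so $s\ge e_*\tau>0$. Thus $k_0=0$ in both cases, and $s=\vartheta_1+\vartheta_2\beta<1$.

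For inner $i$ we have $u\lambda_i=o(D^2)$. Otherwise $\chi(u\lambda_i)=-2$, while \eqref{S1} would give $\chi(u\lambda_i)=-s-1$.

Take a block with inner indices. Let $\tilde x,\tilde y$ be the projections of $x,y$ to the span of its inner $\nu_i$, and let $g$ be the residue of $\delta\tilde x$. By \eqref{S2}, $\sum_{\rm inner}\nu_i/\ip{g}{\nu_i}=\tau g$. So $g$ is real, by Lemma \ref{real}. The operator
$$
Q_0=\sum_{\rm inner}\nu_i\otimes\nu_i/\ip{g}{\nu_i}^2
$$
is therefore positive definite on that span, and $Q_0g=\tau g$.

\smallskip
\noindent\textbf{Step VI: $\hat q=0$.} Suppose that $\hat q\neq0$. By \eqref{S3}, the free $\lambda_j$ are $O(u)$. If a block has $\max|\lambda_i|>|u|$, then \eqref{S3} shows that it has inner indices and that $\hat q$ is an eigenvalue of its $Q_0$. Since $\hat q-\tau=(s-\tau)(s+1)$ and $\tau\ge1>s$, this eigenvalue is not $\tau$. So the inner vectors of the block span a plane, and the block has no outer index.

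Such a block exists, since otherwise $q=O(u^2)$. Hence $\hat q>0$ and $k_1\ge2$, so $\beta<0$. If $k_2=0$, then $\hat q=s(s+1-k_1)<0$, which is impossible.

So there is an outer $j$ with $\alpha_j=\beta$. Either it is free, or all the $\lambda_i$ of its block are $O(u)$. Let $\hat\lambda$ be the residue of $\lambda_j/u$. Equations \eqref{S1} and \eqref{S3} give
$$
(s-\beta)\hat\lambda=\beta,\qquad s(s+\beta)\hat\lambda+3s\beta=0 .
$$
Then $\beta=2s>0$, a contradiction. So $\hat q=0$. This means that $\tau=1+s$ and $\beta=-s$, and therefore $k_1\ge1$.

\smallskip
\noindent\textbf{Step VII: conclusion.} In a block with inner indices, \eqref{E2} gives
\begin{equation}\label{last}
\delta^2(Q_0+o(1))\tilde y+hy_2=u\delta\big((\tau-3s)g+o(1)\big).
\end{equation}
The term $hy_2$ occurs only if the block is split. In that case $\tilde y=y_1$, and $h$ is the off-diagonal entry of $Q$.

Suppose that this term is absent or is $o(uD)$. Then $\tilde y=(u/\delta)\big((1-3s/\tau)g+o(1)\big)$. The equation $\tilde y'=u\tilde x'$ gives $(1-s)(1-2s)=1+s$. So $s\in\{0,2\}$, which is impossible.

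Hence $|hy_2|\ge|u|D$. We have $h=x_2^{-2}f(x_1/x_2)$, where $f$ is rational and regular at $0$. If $k$ is the order of $f$ at $0$, then
$$
\chi(h)=-2\chi(x_2)+k(1-\chi(x_2))\ge0,
$$
because $\chi(x_2)\in\{0,-s\}$. Moreover $|y_2|\ge|u|D|x_2|^2>|ux_2|$, so $y_2'=ux_2'$ gives $\chi(y_2)=0$. Thus $\chi(hy_2)\ge0$.

Since $\chi(u\delta)=-s-1<0$, we must have $|hy_2|>|u|D$. Then \eqref{last} gives $|y_1|=|hy_2|/D^2>|ux_1|$, and so $\chi(y_1)=0$. But it also gives $\chi(y_1)=\chi(hy_2)+2>0$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
If $K$ is algebraic over $F$, extend the valuation to $K$ in any way. By (V3), $D=\max_I|a_i|$, which contradicts Proposition \ref{main}(2).

So we are in the second case of Lemma \ref{fibre}. Extend the valuation to the algebraic closure $\bar F$, and work in $\bar FK$. Put $\mu=u\lambda$, and let $f(a,\mu)=0$ be the irreducible relation over $\bar F$. For $c\in\bar F^*$, scale $f(cZ_1,c^2Z_2)$ so that its largest coefficient has size one, and let $\bar f$ be its reduction. Choose $|c|\ge|u|$ as small as possible such that $\bar f$ is not constant. If $|c|>|u|$, then $\bar f(0,0)\ne0$, by minimality.

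Take a valuation of $\bar FK$ centred at the generic point of a component of $\{\bar f=0\}$. Its residue field is the function field of a smooth complete curve $Y$. On $Y$, the residues of $a/c$ and $\mu/c^2$ are not both constant. Each point $P\in Y$ refines this valuation to a valuation $|\cdot|_P$, to which (V3) and Proposition \ref{main} apply. By (2), the corresponding $D$ is $D_P=|\pi'/\pi|_P$, where $\pi$ lifts a local parameter at $P$.

Let $P$ be a pole of one of these two residues, and put $R=\max(|a|_P,|\mu|_P^{1/2})$. The element attaining this maximum has a pole at $P$, so its logarithmic derivative has size $D_P$. The equations
$$
a'+a^2+Ta+m+2\mu=0,\qquad \mu'=(z-a)\mu-u^2a,
$$
together with (2), show that $D_P\le R$. By (1), $D_P=R$, and then the first equation gives $|a|_P=D_P$.

It follows that $c^{-1}d/dt$ induces a non-zero meromorphic vector field on $Y$. Multiply its dual $1$-form by the residue of $a/c$, and call the result $\Omega$. The poles of $\Omega$ are the points $P$ with $|a|_P=D_P$, and we have just found one. By (1) they are simple. By (3), the residue at such a point is $-k/(\#J+1)$, where $k\neq0$ is the order at $P$ of the reduction of $a/c$.

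Suppose that $k>0$. Then (1) gives $|u|<|c|$, and it also shows that the reductions of $a/c$ and $\mu/c^2$ both vanish at $P$. This contradicts $\bar f(0,0)\ne0$. So all the residues of $\Omega$ are positive, which is impossible on a complete curve. This completes the induction.
\end{proof}

\section{Biharmonic pnmc submanifolds in $\Sp^n$}

We return to the notation of Section \ref{s3}.

\begin{proposition}\label{rank}
If a biharmonic pnmc submanifold in $\Sp^n$ has non-constant mean curvature, then one of the components has rank at least three.
\end{proposition}

\begin{proof}
Project $W$ to the span of each component. We get mutually orthogonal subspaces, whose dimensions are the ranks. Projecting $x$, $y$, the $\nu_i$ and the equations to their sum does not change the $\ell_i$ or the $\lambda_i$. If all the ranks were at most two, Theorem \ref{alg} would give $u'=0$.
\end{proof}

Such a component $\mathcal C$ is of the second kind, so Lemma \ref{link} applies to it.

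\begin{theorem}\label{thm:six}
Let $\Sigma^m$ be a biharmonic pnmc submanifold in $\Sp^n$ such that $A_H$ has at most six distinct eigenvalues at each point. Then $\Sigma^m$ is pmc. In particular, this holds whenever $m\le6$.
\end{theorem}

\begin{proof}
Suppose that $u$ is not constant. We claim that the projection of $\mathcal C$ to $W$ has at least six points. These points lie in an affine hyperplane and are not collinear. By Lemma \ref{link}, two non-orthogonal vectors with distinct projections determine a line that contains three projected points. As $\mathcal C$ is connected, there are two such lines through a common projected point $P$. This gives five points.

Assume that there are no others. Let $V$ be the span of the vectors lying over the two remaining points of the first line. The vectors over the two remaining points of the second line are orthogonal to $V$. A vector over $P$ that is not orthogonal to $V$ is collinear with two vectors of $V$, and so belongs to $V$. This contradicts the connectedness of $\mathcal C$, and the claim follows.

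If $\lambda_i\equiv\lambda_j$, then $\lambda_i'=-a_i(\lambda_i+u)$ gives $\ell_i\equiv\ell_j$, and so $\nu_i$ and $\nu_j$ have the same projection. Thus six of the analytic functions $\lambda_i$ are distinct. Together with $-u$, they give seven eigenvalues of $A$ at some point, a contradiction.
\end{proof}

\begin{lemma}\label{chain}
The component $\mathcal C$ contains distinct vectors $\nu_1,\nu_2,\nu_3$ with $\ip{\nu_1}{\nu_2}<0$, $\ip{\nu_2}{\nu_3}<0$ and $\ip{\nu_1}{\nu_3}\le0$.
\end{lemma}

\begin{proof}
By Lemma \ref{link}, any two vertices of the convex hull of $\mathcal C$ have non-positive inner product. If the lemma fails, the vertices fall into mutually orthogonal groups of at most two. There is more than one group, since $\mathcal C$ spans at least three dimensions.

Let $V$ be the span of one group. For $\nu\in\mathcal C$, let $f(\nu)\in[0,1]$ be the total weight of this group when $\nu$ is written as a convex combination of vertices. This is a linear function of $\nu$. By connectedness, some $\nu\in\mathcal C$ has $0<f(\nu)<1$. Choose one with $f(\nu)$ least.

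We have $\ip{\nu}{\nu'}>0$ for some vertex $\nu'\in V$. By Lemma \ref{link}, the pair $\nu',\nu$ is linked with a vector $\nu''$ lying beyond $\nu$. Then $f(\nu'')=0$. So $\nu''\perp\nu'$, and no point of $\mathcal C$ lies beyond $\nu''$ on this line. Lemma \ref{link} now gives $\ip{\nu'}{\nu''}<0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:curv}
Let $\Sigma^m$ be a biharmonic pnmc submanifold in $\Sp^n$ with non-negative sectional curvature. Then, locally, either
\begin{enumerate}
\item $\Sigma^m$ is minimal in a hypersphere of radius $1/\sqrt2$; or
\item $\Sigma^m=\Sigma_1^{m_1}\times\Sigma_2^{m_2}$, with $m_1\ne m_2$, where the factors are minimal in spheres of radius $1/\sqrt2$ lying in orthogonal subspaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $u$ is not constant. By the Gauss equation for $N\subset\Sigma^m$, the average sectional curvature of $\Sigma^m$ on $E_\alpha\wedge E_\beta$ at $t=0$ is $\ip{\nu_\alpha}{\nu_\beta}-a_\alpha a_\beta$. For the vectors of Lemma \ref{chain}, we get $a_1a_2<0$, $a_2a_3<0$ and $a_1a_3\le0$. This is impossible. So $u$ is constant, and $q=m$ by \eqref{bih}.

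The rest of the argument is known (compare \cite{BO}). Using \eqref{bih}, the Simons type formulas for $A$ (see \cite{NS,FLO}) become
$$
\Delta A=2u(A^2-\mathrm I),\qquad 0=\tfrac12\Delta|A|^2=|\nabla A|^2+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2,
$$
where the sum now runs over all the eigenvalues of $A$. Hence $\nabla A=0$ and $A^2=\mathrm I$.

Put $\varphi_\pm=(\varphi\pm\xi)/2$. Then $d\varphi_\pm=(\mathrm I\mp A)/2$, $|\varphi_\pm|^2=1/2$, $\ip{\varphi_+}{\varphi_-}=0$ and $\Delta\varphi_\pm=-(m\mp2u)\varphi_\pm$. If $A=\mathrm I$, then $\varphi_+$ is constant, and we obtain (1). Otherwise $\Sigma^m$ is locally the product of the leaves of the two eigendistributions of $A$. The maps $\varphi_\pm$ immerse the factors minimally in spheres lying in orthogonal subspaces. The dimensions of the factors differ, because $\trace A>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMO1} A. Balmu\c s, S. Montaldo, C. Oniciuc, \textit{Classification results for biharmonic submanifolds in spheres}, Israel J. Math. 168 (2008).
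\bibitem{BMO2} A. Balmu\c s, S. Montaldo, C. Oniciuc, \textit{Biharmonic PNMC submanifolds in spheres}, Ark. Mat. 51 (2013).
\bibitem{BO} A. Balmu\c s, C. Oniciuc, \textit{Biharmonic submanifolds with parallel mean curvature vector field in spheres}, J. Math. Anal. Appl. 386 (2012).
\bibitem{Be} G. M. Bergman, \textit{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. 157 (1971).
\bibitem{BCO} J. Berndt, S. Console, C. Olmos, \textit{Submanifolds and Holonomy}, 2nd ed., CRC Press, 2016.
\bibitem{BSV} H. Bibi, M. Soret, M. Ville, \textit{Biconservative hypersurfaces in Euclidean spaces}, arXiv:2610.16434.
\bibitem{BG} R. Bieri, J. R. J. Groves, \textit{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984).
\bibitem{CMO} R. Caddeo, S. Montaldo, C. Oniciuc, \textit{Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002).
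\bibitem{ES} J. Eells, J. H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).
\bibitem{FLO} D. Fetcu, E. Loubeau, C. Oniciuc, \textit{Bochner--Simons formulas and the rigidity of biharmonic submanifolds}, J. Geom. Anal. 31 (2021).
\bibitem{Fu} Y. Fu, \textit{Biharmonic hypersurfaces with three distinct principal curvatures in spheres}, arXiv:1412.5726.
\bibitem{FHY1} Y. Fu, M.-C. Hong, D. Yang, \textit{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.
\bibitem{FHY2} Y. Fu, M.-C. Hong, D. Yang, \textit{Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.
\bibitem{FHZ} Y. Fu, M.-C. Hong, X. Zhan, \textit{Biharmonic conjectures on hypersurfaces in a space form}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{J} G. Y. Jiang, \textit{2-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A 7 (1986).
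\bibitem{MS} D. Maclagan, B. Sturmfels, \textit{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.
\bibitem{N} K. Nomizu, \textit{\'Elie Cartan's work on isoparametric families of hypersurfaces}, Proc. Sympos. Pure Math. 27 (1975).
\bibitem{NS} K. Nomizu, B. Smyth, \textit{A formula of Simons' type and hypersurfaces with constant mean curvature}, J. Differential Geom. 3 (1969).
\bibitem{OW} C. Olmos, A. Will, \textit{Normal holonomy in Lorentzian space and submanifold geometry}, Indiana Univ. Math. J. 50 (2001).
\bibitem{X} \textit{Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.
\end{thebibliography}

\end{document}
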